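\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Ln}{\mathcal{L}_n}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\dd}{\mathbf{d}}
\newcommand{\E}{\mathbf{e}}
\newcommand{\sm}{\smallsetminus}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\spa}{span}
\DeclareMathOperator{\dist}{dist}

\begin{document}
\title[The nearest well-rounded lattice]{The nearest well-rounded lattice in a diagonal orbit}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

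\begin{abstract}
Omri Solan proved that any lattice in $\R^n$ can be made well-rounded by a diagonal matrix. We show that the entries of this matrix can be taken to be the reciprocals of the successive minima, up to a permutation and factors $n^{O(n)}$. The error $n^{O(n)}$ is best possible up to the implied constant.
\end{abstract}

\section{Introduction}

Fix $n\ge 2$. We write $\Ln$ for the space of lattices of covolume one in $\R^n$, and $A$ for the group of matrices $a=\diag(a_1,\dots,a_n)$ with $a_j>0$ and $\det a=1$. Given a norm on $\R^n$, a lattice $x$ has successive minima $\lambda_1(x)\le\dots\le\lambda_n(x)$, and is \emph{well-rounded} if they are all equal. For the Euclidean norm, McMullen \cite{Mc} found a well-rounded lattice in each compact $A$-orbit, and Levin, Shapira and Weiss \cite{LSW} found one in each closed orbit. Solan \cite{So} did so for all orbits and all norms, and Solan and Tamam \cite{ST} extended this to deformation retracts of other arithmetic quotients.

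These are existence theorems, and they give no estimate for an element $a$ for which $ax$ is well-rounded. Our main result provides one. Let $|\cdot|$ be the supremum norm, and fix a norm $\|\cdot\|$ and a number $D$ with
\begin{equation}\label{eq:norm}
D\ge n\qquad\text{and}\qquad |v|\le\|v\|\le D|v|\quad(v\in\R^n).
\end{equation}
Every norm is a multiple of such a norm. For the Euclidean norm, and for all $\ell^p$ norms, one can take $D=n$.

\begin{theorem}\label{thm:main}
For every $x\in\Ln$ there are $a\in A$ and a permutation $\sigma$ such that $ax$ is well-rounded and
\begin{equation}\label{eq:main}
\frac{D^{-34n}}{\lambda_i(x)}\le a_{\sigma(i)}\le\frac{D^{34n}}{\lambda_i(x)},\qquad i=1,\dots,n.
\end{equation}
\end{theorem}

For the rest of the introduction the norm is Euclidean, so the error in \eqref{eq:main} is $n^{34n}$. An error of this shape cannot be avoided. Let $\omega_k$ be the volume of the unit ball in $\R^k$, so that $\omega_{n-1}=n^{-(1/2+o(1))n}$.

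\begin{theorem}\label{thm:lower}
For each $n$ there is $x\in\Ln$ with $\lambda_1(x)=1$ and $\lambda_n(x)\le\sqrt n$, such that whenever $a\in A$ and $ax$ is well-rounded,
\[
a_n\le\omega_{n-1}\min_{j<n}a_j,\qquad\text{and hence}\qquad a_n\le n^{-(1/2+o(1))n}.
\]
\end{theorem}

Together the two theorems determine the distance to the nearest well-rounded lattice along an orbit, with an error term of optimal order. Put $W(x)=\{a\in A: ax\text{ is well-rounded}\}$, and give $A$ the invariant metric
\[
\dd(a,b)=\log\max_j\frac{a_j}{b_j}-\log\min_j\frac{a_j}{b_j}.
\]

\begin{corollary}\label{cor:dist}
For all $x\in\Ln$ and $a\in A$,
\[
0\le\dd\bigl(a,W(x)\bigr)-\log\frac{\lambda_n(ax)}{\lambda_1(ax)}\le 68\,n\log n.
\]
The number $68$ cannot be replaced by a constant smaller than $1/2$.
\end{corollary}

In \S\ref{sec:further} we apply this to the closed orbits of \cite{LSW}, and show that Theorem \ref{thm:main} also holds with stable lattices in place of well-rounded ones.

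We have not determined the best constant in Corollary \ref{cor:dist}. Moreover, Theorem \ref{thm:lower} concerns only the left inequality in \eqref{eq:main}. We do not know whether the factor on the right can be made polynomial in $n$.

The proof does not use the covering theorems of \cite{Mc,LSW,So}. We label each point of a simplex in $A$ by the shortest vectors of the corresponding lattice, and look for a point whose labels span $\R^n$. The model for this is Lov\'asz's matroid version of Sperner's lemma \cite{Lo}. In that lemma the labels on a facet lie in a hyperplane, whereas ours only lie close to one. We overcome this by counting the labels and normalizing them by a linear form which is not small on any of them. A second count keeps the point that we find away from the corners of the simplex, and this gives the optimal order $n\log n$.

\section{Preliminaries}

Let $\fa=\{t\in\R^n:\sum_j t_j=0\}$, with distances measured by $|\cdot|$. For $t\in\fa$ write $e^t=\diag(e^{t_1},\dots,e^{t_n})\in A$. We use Minkowski's two theorems (see \cite{Ca}) in the following form: any $x\in\Ln$ contains a nonzero vector $v$ with $|v|\le1$, and
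\begin{equation}\label{eq:mink}
\lambda_1(x)\cdots\lambda_n(x)\le\frac{2^n}{\operatorname{Vol}\{v:\|v\|\le1\}}\le D^n.
\end{equation}
Numerical constants are absorbed into powers of $D$ by means of $D\ge n\ge2$.

\subsection{Rescaling by the successive minima}
We call $x\in\Ln$ \emph{balanced} if its nonzero vectors satisfy $|v|\ge D^{-3n}$, and it has a basis of vectors satisfying $|u|\le D^{2n}$.

The idea of rescaling a lattice by a permutation of its successive minima goes back to Siegel and Davenport \cite{Da}. It is also known that one compact set meets every $A$-orbit \cite{TW}. We need an explicit version, which we obtain by Gaussian elimination with pivoting (compare \cite[\S2]{ST}).

\begin{proposition}\label{prop:pivot}
Let $x\in\Ln$, $\lambda_i=\lambda_i(x)$ and $\beta=(\lambda_1\cdots\lambda_n)^{1/n}$. Then $D^{-1}\le\beta\le D$. There is a permutation $\sigma$ such that $bx$ is balanced, where $b\in A$ is given by $b_{\sigma(i)}=\beta/\lambda_i$.
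\end{proposition}

\begin{proof}
Take linearly independent $v_1,\dots,v_n\in x$ with $\|v_i\|=\lambda_i$, and let $V_i=\spa(v_1,\dots,v_i)$, $V_0=\{0\}$. We define $w_i$ and $\sigma(i)$ inductively. Since $\dim V_i=i$, some nonzero $w_i\in V_i$ vanishes in the coordinates $\sigma(1),\dots,\sigma(i-1)$. Let $\sigma(i)$ be a coordinate in which $w_i$ has largest absolute value, and scale $w_i$ so that this coordinate equals $1$. Renumbering the coordinates does not affect \eqref{eq:norm}, so we may assume that $\sigma$ is the identity.

The matrix $U$ with columns $w_1,\dots,w_n$ is lower triangular, with diagonal entries $1$ and all entries in $[-1,1]$. In particular $w_1,\dots,w_i$ is a basis of $V_i$. Any such matrix satisfies
\begin{equation}\label{eq:tri}
|Uv|\le D^{n-1}|v|\qquad\text{and}\qquad|U^{-1}v|\le D^{n-1}|v|.
\end{equation}
Indeed $|Uv|\le n|v|$, and by forward substitution the $k$-th coordinate of $U^{-1}v$ has absolute value at most $2^{k-1}|v|$.

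Choose a basis $u_1,\dots,u_n$ of $x$ such that $u_1,\dots,u_i$ generate $x\cap V_i$ for each $i$, and such that $u_i\in d_iw_i+V_{i-1}$ with $d_i>0$. Modulo $V_{i-1}$, the vector $v_i$ is a nonzero integer multiple of $u_i$. Therefore
\[
d_i\le|U^{-1}v_i|\le D^{n-1}\lambda_i.
\]
Let $h_i$ be the Euclidean distance from $u_i$ to $V_{i-1}$. Then
\[
h_1\cdots h_n=1,\qquad h_i\le\sqrt n\,\lambda_i,\qquad h_i\le\sqrt n\,d_i.
\]
The first two relations give $\beta\ge n^{-1/2}\ge D^{-1}$, and \eqref{eq:mink} gives $\beta\le D$. Moreover
\[
d_i\ge n^{-1/2}\prod_{k\ne i}h_k^{-1}\ge n^{-n/2}\beta^{-n}\lambda_i.
\]
Hence the numbers $\delta_i=\beta d_i/\lambda_i$ lie in $[D^{-2n},D^n]$.

The vectors $bU^{-1}u_i$ form an upper triangular basis of $x'=bU^{-1}x$, with diagonal entries $\delta_i$. If the last nonzero coordinate of $v\in x'\sm\{0\}$ is the $i$-th, then it is a multiple of $\delta_i$, so $|v|\ge D^{-2n}$. Subtracting from each basis vector suitable integer multiples of the preceding ones, we obtain a basis of $x'$ with all entries of absolute value at most $D^n$.

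Finally $bx=(bUb^{-1})x'$. For $j\ge i$, the $(j,i)$ entry of $bUb^{-1}$ is $U_{ji}\lambda_i/\lambda_j\in[-1,1]$. Thus \eqref{eq:tri} holds for $bUb^{-1}$ as well, and $bx$ is balanced.
\end{proof}

\subsection{Selections of short vectors}
Only two properties of shortest vectors will matter. Given $x\in\Ln$, let
\[
\mu(t)=\min\{|e^tu|:u\in x\sm\{0\}\}\le1\qquad(t\in\fa).
\]

\begin{definition}\label{def:sel}
A \emph{selection} for $x$ assigns to each $t\in\fa$ a nonempty set $S(t)\subset x\sm\{0\}$, so that:
\begin{enumerate}
\item[(a)] for each $v\in x$, the set $\{t:v\in S(t)\}$ is closed;
\item[(b)] $|e^tv|\le D\mu(t)$ for all $v\in S(t)$.
\end{enumerate}
For $Q\subset\fa$ we write $S(Q)=\bigcup_{t\in Q}S(t)$.
\end{definition}

The basic example is
\begin{equation}\label{eq:short}
S(t)=\{v\in x\sm\{0\}:\|e^tv\|\le\|e^tu\|\text{ for all }u\in x\sm\{0\}\}.
\end{equation}
Here (a) is clear and (b) follows from \eqref{eq:norm}. For this selection, $S(t)$ spans $\R^n$ exactly when $e^tx$ is well-rounded.

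\begin{lemma}\label{lem:count}
Let $S$ be a selection for $x$, let $Q\subset\fa$ have diameter at most $1$, and let $s\in Q$. Then $|e^sv|\le D^3$ for all $v\in S(Q)$, and $\#S(Q)\le D^{5n}$.
\end{lemma}

\begin{proof}
If $t\in Q$ and $v\in S(t)$, then $|e^sv|\le e\,|e^tv|\le eD\mu(t)$. This is at most $D^3$, and it is also at most $e^2D\mu(s)$. The open cubes of side $\mu(s)$ centered at the points $e^sv$, $v\in S(Q)$, are pairwise disjoint, and they lie in a cube of side $(2e^2D+1)\mu(s)$. Comparing volumes gives $\#S(Q)\le(16D)^n\le D^{5n}$.
\end{proof}

\subsection{Two lemmas on linear forms}
The first lemma gives a linear form which is not small on any vector of a given finite set.

\begin{lemma}\label{lem:avoid}
Let $N\ge1$, and let $Y\subset\R^n\sm\{0\}$ have at most $N$ elements. The set of $z\in[1,2]^n$ satisfying
\[
|\ip zy|\ge\frac{|y|}{4N}\qquad\text{for all }y\in Y
\]
has Lebesgue measure at least $1/2$.
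\end{lemma}

\begin{proof}
Given $y$, choose $j$ with $|y_j|=|y|$. When the other coordinates of $z$ are fixed, the inequality fails only for $z_j$ in an interval of length $1/(2N)$. Now sum over $y\in Y$.
\end{proof}

The second lemma says that when one coordinate of $t$ is very negative, all the vectors selected near $t$ are almost orthogonal to a single vector of the dual lattice.

\begin{lemma}\label{lem:slab}
Let $S$ be a selection for $x$, and let $Q\subset\fa$ have diameter at most $1$. Suppose that $S(Q)$ spans $\R^n$, and that $s_j\le-33n\log D$ for some $s\in Q$ and some $j$. Then there is $y\ne0$ such that $\ip yu\in\Z$ for all $u\in x$, and
\begin{equation}\label{eq:slab}
|\ip yv|\le D^{-24n}|v|\qquad\text{for all }v\in S(Q).
\end{equation}
\end{lemma}

\begin{proof}
For any $v_1,\dots,v_n\in S(Q)$, the number
\[
\det(v_1,\dots,v_n)=\det(e^sv_1,\dots,e^sv_n)
\]
is an integer. By Lemma \ref{lem:count}, its absolute value is at most $n!\,D^{3n}\le D^{4n}$.

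Let $S'=\{v\in S(Q):|v|\le D^{28n}\}$. If all the $v_i$ belong to $S'$, then the $j$-th row of the matrix $(e^sv_1,\dots,e^sv_n)$ has entries of absolute value at most $D^{-5n}$. The determinant then has absolute value at most $n!\,D^{3(n-1)}D^{-5n}<1$, so it vanishes. Thus $S'$ spans a proper subspace.

Since $S(Q)$ spans $\R^n$, there are linearly independent $v_1,\dots,v_{n-1}\in S(Q)$ whose span contains $S'$. Define $y$ by $\ip yu=\det(v_1,\dots,v_{n-1},u)$. This form is nonzero and takes integer values on $x$. It vanishes on $S'$, and for $v\in S(Q)\sm S'$ we have $|\ip yv|\le D^{4n}\le D^{-24n}|v|$.
\end{proof}

\section{Reduction to a fixed point statement}

For $\rho>0$ consider the simplex and its facets
\[
\Delta=\{t\in\fa:t_j\le\rho\text{ for all }j\},\qquad F_j=\{t\in\Delta:t_j=\rho\}.
\]
The topological input is the following statement of Knaster--Kuratowski--Mazurkiewicz type.

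\begin{theorem}\label{thm:fixed}
Let $z,q\in\R^n$ have positive coordinates, with $\ip zq=1$. Let $\{C_v\}_{v\in I}$ be a finite cover of $\Delta$ by closed subsets, and for each $v\in I$ let $\psi(v)\in\R^n$ satisfy $\ip z{\psi(v)}=1$. Assume that
\begin{equation}\label{eq:boundary}
C_v\cap F_j\ne\varnothing\ \Longrightarrow\ \psi(v)_j\le q_j.
\end{equation}
Then there is $t\in\Delta$ such that $q\in\conv\{\psi(v):t\in C_v\}$.
\end{theorem}

Its proof is postponed to \S\ref{sec:fixed}. Here we derive from it the next proposition, and then Theorem \ref{thm:main}.

\begin{proposition}\label{prop:span}
Let $x\in\Ln$ be balanced and let $S$ be a selection for $x$. Then there is $t\in\fa$ such that $S(t)$ spans $\R^n$ and
\[
-33n\log D<t_j\le18n\log D,\qquad j=1,\dots,n.
\]
\end{proposition}

\begin{proof}
Take $\rho=18n\log D$. The simplex $\Delta$ lies in the cube $[-(n-1)\rho,\rho]^n$, whose side is $n\rho$. Using $\log D\le D/e$ we have
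\[
n\rho+1\le18D^2\log D+1\le8D^3\le D^6.
\]
Hence $\Delta$ is the union of at most $D^{6n}$ sets of diameter at most $1$, which we call \emph{cells}. By Lemma \ref{lem:count}, the set $I=S(\Delta)$ has at most $D^{11n}$ elements. For $v\in I$ let $C_v=\{t\in\Delta:v\in S(t)\}$. These are closed sets which cover $\Delta$.

\smallskip\noindent\emph{The choice of $z$.}
By Lemma \ref{lem:avoid} and the inequality $4\le D^n$, there is $z\in[1,2]^n$ with
\begin{equation}\label{eq:z}
|\ip zv|\ge D^{-12n}|v|\qquad(v\in I).
\end{equation}
Put $\psi(v)=v/\ip zv$. Then $\ip z{\psi(v)}=1$ and $|\psi(v)|\le D^{12n}$.

\smallskip\noindent\emph{The choice of $q$.}
Call a cell $Q$ \emph{deep} if it satisfies the hypotheses of Lemma \ref{lem:slab}. For each deep cell fix a vector $y_Q$ as in that lemma. The form $\ip{y_Q}{\cdot}$ takes a nonzero integer value on some member of any basis of $x$. Since $x$ is balanced, this gives $nD^{2n}|y_Q|\ge1$, and so $|y_Q|\ge D^{-2n-1}$.

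The proper subspaces spanned by vectors of $x$ are countable in number, so their union has measure zero. By Lemma \ref{lem:avoid}, there is $p\in[1,2]^n$ outside this union such that $|\ip p{y_Q}|\ge D^{-7n}|y_Q|$ for every deep cell $Q$. Let $q=p/\ip zp$. Since $\ip zp\le4n\le D^{2n}$, we have
\begin{align}
q_j&\ge D^{-2n}&&\text{for all }j,\label{eq:q1}\\
|\ip q{y_Q}|&\ge D^{-11n-1}>D^{-12n}&&\text{for every deep cell }Q.\label{eq:q2}
\end{align}

\smallskip\noindent\emph{The boundary condition.}
Suppose that $t\in C_v\cap F_j$. By Definition \ref{def:sel}(b) we have $e^\rho|v_j|\le D$, that is, $|v_j|\le D^{1-18n}$. Since $x$ is balanced, \eqref{eq:z} gives $|\ip zv|\ge D^{-15n}$. With \eqref{eq:q1} it follows that
\[
|\psi(v)_j|\le D^{1-3n}\le D^{-2n}\le q_j.
\]
Thus \eqref{eq:boundary} holds, and Theorem \ref{thm:fixed} provides $t\in\Delta$ with
\begin{equation}\label{eq:hit}
q\in\conv\{\psi(v):v\in S(t)\}.
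\end{equation}
In particular $p$ lies in the span of $S(t)$. By the choice of $p$, this span is $\R^n$.

\smallskip\noindent\emph{The position of $t$.}
The upper bound for $t_j$ holds because $t\in\Delta$. Suppose that $t_j\le-33n\log D$ for some $j$, and let $Q$ be a cell containing $t$. Since $S(t)$ spans $\R^n$, the cell $Q$ is deep. Inequality \eqref{eq:slab} is homogeneous in $v$, so for all $v\in S(t)$,
\[
|\ip{y_Q}{\psi(v)}|\le D^{-24n}|\psi(v)|\le D^{-12n}.
\]
By \eqref{eq:hit} we get $|\ip{y_Q}q|\le D^{-12n}$, which contradicts \eqref{eq:q2}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $b$, $\sigma$ and $\beta$ be as in Proposition \ref{prop:pivot}. Apply Proposition \ref{prop:span} to the balanced lattice $bx$ and its selection \eqref{eq:short}. We obtain $t\in\fa$ with $|t|\le33n\log D$ such that $e^tbx$ is well-rounded. For $a=e^tb$ we have
\[
a_{\sigma(i)}\lambda_i(x)=\beta e^{t_{\sigma(i)}}\in[D^{-33n-1},D^{33n+1}],
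\]
which implies \eqref{eq:main}.
\end{proof}

\section{Proof of Theorem \ref{thm:fixed}}\label{sec:fixed}

The argument is the classical one for the existence of a market equilibrium \cite{De}. We use Kakutani's theorem \cite{Ka}: if $X$ is a nonempty compact convex subset of a Euclidean space, and $\Theta$ assigns a nonempty convex subset of $X$ to each point of $X$ and has closed graph, then $\xi\in\Theta(\xi)$ for some $\xi\in X$.

\begin{proof}[Proof of Theorem \ref{thm:fixed}]
Let $P=\conv\{\psi(v):v\in I\}$. For $t\in\Delta$ put
\[
\Psi(t)=\conv\{\psi(v):t\in C_v\}\subset P.
\]
This set is nonempty and convex. The graph of $\Psi$ is closed, being the union of the finitely many closed sets $\bigl(\bigcap_{v\in J}C_v\bigr)\times\conv\psi(J)$ with $\varnothing\ne J\subset I$. For $w\in P$, let $\Phi(w)$ be the set of points of $\Delta$ at which the linear function
\[
\ell_w(t)=\sum_{j=1}^n\frac{w_j}{q_j}\,t_j
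\]
attains its maximum on $\Delta$. Then $\Phi$ also has nonempty convex values and closed graph. Applying Kakutani's theorem to $\Theta(t,w)=\Phi(w)\times\Psi(t)$ on $\Delta\times P$, we find $t$ and $w$ with $t\in\Phi(w)$ and $w\in\Psi(t)$.

It remains to show that $w=q$. Suppose not. Since $\ip zw=\ip zq$ and $z$ has positive coordinates, there are $i$ and $j$ with $w_i<q_i$ and $w_j>q_j$. Let $\E_1,\dots,\E_n$ be the standard basis. If $t_j<\rho$, then for small $\varepsilon>0$ the point $t+\varepsilon(\E_j-\E_i)$ lies in $\Delta$ and gives a larger value of $\ell_w$, which is impossible. So $t\in F_j$. But then \eqref{eq:boundary} and $w\in\Psi(t)$ imply $w_j\le q_j$, a contradiction.
\end{proof}

\section{Optimality}

From now on $\|\cdot\|$ is the Euclidean norm and $D=n$. The example below exploits the fact that balls of radius one cover very little of the torus $\R^{n-1}/\Z^{n-1}$ when $n$ is large.

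\begin{proof}[Proof of Theorem \ref{thm:lower}]
Write $\omega=\omega_{n-1}$. If $\theta$ is uniformly distributed on $\R^{n-1}/\Z^{n-1}$, then so is $m\theta$ for each integer $m\ge1$. Hence $\dist(m\theta,\Z^{n-1})\le1$ with probability at most $\omega$. There are fewer than $1/\omega$ positive integers below $1/\omega$, so we can choose $\theta\in[-\frac12,\frac12]^{n-1}$ with
\begin{equation}\label{eq:theta}
\dist(m\theta,\Z^{n-1})>1\qquad\text{for all integers }1\le m<1/\omega.
\end{equation}
Let
\[
x=\{(k+m\theta,\,m):k\in\Z^{n-1},\ m\in\Z\}\in\Ln.
\]
Every nonzero vector of $x$ has a nonzero integer coordinate, and $\E_1,\dots,\E_{n-1},(\theta,1)$ is a basis of $x$. Thus $\lambda_1(x)=1$ and $\lambda_n(x)\le\sqrt n$.

Suppose that $ax$ is well-rounded, and put $\alpha=\min_{j<n}a_j$. Since $\E_j\in x$ for $j<n$, we have $\lambda_1(ax)\le\alpha$. The shortest vectors of $ax$ span $\R^n$, so one of them has the form $a(k+m\theta,m)$ with $m\ge1$. For this vector,
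\[
\alpha\|k+m\theta\|\le\alpha\qquad\text{and}\qquad a_nm\le\alpha.
\]
By \eqref{eq:theta} the first inequality forces $m\ge1/\omega$, and the second then gives $a_n\le\omega\alpha$. Finally $a_n^n\le\omega^{n-1}\det a=\omega^{n-1}$, which is the second assertion.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:dist}]
Since $\dd$ is invariant, we may replace $x$ by $ax$ and assume that $a=1$. If $c\in W(x)$, then
\[
\lambda_n(x)\min_jc_j\le\lambda_n(cx)=\lambda_1(cx)\le\lambda_1(x)\max_jc_j,
\]
which proves the lower bound. The element $c$ supplied by Theorem \ref{thm:main} satisfies
\[
\frac{\max_jc_j}{\min_jc_j}\le n^{68n}\,\frac{\lambda_n(x)}{\lambda_1(x)},
\]
which proves the upper bound. For the lattice of Theorem \ref{thm:lower}, the difference in the statement is at least
\[
\log\frac1{\omega_{n-1}}-\frac12\log n=\Bigl(\frac12+o(1)\Bigr)n\log n.\qedhere
\]
\end{proof}

\section{Further consequences}\label{sec:further}

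\subsection{Closed orbits}
Suppose that $Ax$ is closed. By \cite[Proposition 2.3]{LSW}, there is a decomposition $A=T_1\times T_2$ such that the stabilizer of $x$ in $T_2$ is cocompact and the map $T_1\to\Ln$, $a\mapsto ax$, is proper. The main theorem of \cite{LSW} says that $W(x)$ is nonempty. We can now describe this set up to bounded distance.

\begin{corollary}
If $Ax$ is closed, then $W(x)$ is at finite Hausdorff distance from $T_2$.
\end{corollary}

\begin{proof}
The function $\lambda_n/\lambda_1$ is bounded on the compact set $T_2x$. By Corollary \ref{cor:dist}, $T_2$ lies within bounded distance of $W(x)$.

Conversely, let $c_1c_2\in W(x)$ with $c_i\in T_i$. Write $c_2x=cx$, with $c$ in a fixed compact subset of $T_2$. A well-rounded lattice in $\Ln$ has $\lambda_1\ge1$ by Hadamard's inequality, so by Mahler's criterion all such lattices lie in one compact set. Hence $c_1x=c^{-1}(c_1c_2x)$ lies in a fixed compact set, and $c_1$ is bounded by properness.
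\end{proof}

For the compact orbits coming from number fields we also get a count. In degree two, the well-rounded lattices in these orbits were studied by Damir and Karpuk \cite{DK}.

\begin{corollary}
Let $K$ be a totally real field of degree $n$, with discriminant $d_K$ and regulator $R_K$. Let $x\in\Ln$ be the rescaled Minkowski embedding of a nonzero fractional ideal of $K$. Then the number of well-rounded lattices in $Ax$ is at least
\[
\frac{R_K}{(\log d_K+136\,n\log n)^{n-1}}.
\]
\end{corollary}

\begin{proof}
For $a\in A$, every nonzero $v\in ax$ has $|v_1\cdots v_n|\ge d_K^{-1/2}$. By the inequality of the means, $\lambda_1(ax)^n\ge n^{n/2}d_K^{-1/2}$. On the other hand, \eqref{eq:mink} gives
\[
\lambda_1(ax)^{n-1}\lambda_n(ax)\le2^n/\omega_n\le n^{n/2}.
\]
So $\lambda_n(ax)/\lambda_1(ax)\le d_K^{1/2}$. By Corollary \ref{cor:dist}, the closed balls of radius $r=\frac12\log d_K+68n\log n$ centered on the closed set $W(x)$ cover $A$.

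Use $t_1,\dots,t_{n-1}$ as coordinates on $A=\{e^t\}$. Each of these balls has volume at most $(2r)^{n-1}$. The stabilizer of $x$ in $A$ is the group of totally positive units of $K$, whose covolume is at least $R_K$. Hence $W(x)$ contains at least $R_K/(2r)^{n-1}$ cosets of the stabilizer.
\end{proof}

\subsection{Stable lattices}
A lattice in $\Ln$ is \emph{stable} if each of its nonzero subgroups has covolume at least $1$ in its span. Shapira and Weiss \cite{SW} showed that every $A$-orbit has a stable lattice in its closure, and Solan \cite{So} showed that the orbit itself contains one. A different selection gives a quantitative form of this result.

\begin{corollary}
For every $x\in\Ln$ there are $a\in A$ and a permutation $\sigma$ such that $ax$ is stable and \eqref{eq:main} holds with $D=n$.
\end{corollary}

\begin{proof}
By Proposition \ref{prop:pivot}, it suffices to treat a balanced lattice $x$ and to find $t$ with $|t|\le33n\log n$ such that $e^tx$ is stable.

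For a subgroup $\Lambda\subset x$ of rank $k\ge1$, let $\gamma_t(\Lambda)$ be the $k$-th root of the covolume of $e^t\Lambda$. Only finitely many subgroups have $\gamma_t(\Lambda)$ below a given bound, so $\gamma(t)=\min_\Lambda\gamma_t(\Lambda)$ exists. The functions $\log\gamma_t(\Lambda)$ and $\log\gamma(t)$ are $1$-Lipschitz in $t$. Among the subgroups attaining the minimum there is one, $\Lambda(t)$, which contains all the others; it is the first step of the canonical filtration \cite{Gr}. Define
\[
S(t)=\{v\in\Lambda(t)\sm\{0\}:\|e^tv\|\le\sqrt n\,\gamma(t)\}.
\]

This set is nonempty by Minkowski's first theorem applied to $e^t\Lambda(t)$. Considering subgroups of rank one gives $\gamma(t)\le\lambda_1(e^tx)\le\sqrt n\,\mu(t)$, so Definition \ref{def:sel}(b) holds with $D=n$. To check (a), let $t^{(m)}\to t$ and $v\in S(t^{(m)})$. The numbers $\gamma_t(\Lambda(t^{(m)}))$ are bounded, so along a subsequence $\Lambda(t^{(m)})$ is a fixed subgroup $\Lambda$. By continuity $\gamma_t(\Lambda)=\gamma(t)$ and $\|e^tv\|\le\sqrt n\,\gamma(t)$. Thus $v\in\Lambda\subset\Lambda(t)$, and $v\in S(t)$.

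So $S$ is a selection, and Proposition \ref{prop:span} gives $t$ in the required range such that $S(t)$ spans $\R^n$. Then $\Lambda(t)$ has finite index in $x$. Hence $\gamma(t)\ge1$, which means that $e^tx$ is stable.
\end{proof}

\end{document}
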